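# Sign-changing perturbations of Landau levels: splitting, cancellation and harmonic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every nonzero smooth compactly supported potential, with no condition on its sign, splits each Landau level into an infinite cluster. At least $c\log\log(1/\lambda)$ eigenvalues of the cluster lie at distance greater than $\lambda$ from the level. At the lowest level this holds for bounded potentials, for nonconstant magnetic fields, and for the associated Toeplitz operator. For the Toeplitz operator the bound is optimal, and the universal law known for potentials of fixed sign fails even for smooth symbols. When the sign is locally constant at almost every point of the outer boundary of the support, we obtain exact asymptotics: the eigenvalues above and below the level are divided according to harmonic measure. This gives the threshold singularity of the spectral shift function, and a Levinson formula, for three-dimensional Pauli operators with sign-changing potentials.

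## 1. Introduction

### Setting

Identify $\mathbb R^2$ with $\mathbb C$ and put $D_r=\{|z|<r\}$. As in Raikov's paper [R], a magnetic field $b$ is *admissible* if $2b=\Delta\psi$, where $\psi=\beta|z|^2+\tilde\psi$, $\beta>0$, and $\tilde\psi\in C^2$ is bounded together with its derivatives up to order two. In $\mathcal H=L^2(\mathbb C,e^{-\psi})$ put
$$a=\bar\partial,\qquad a^*=-\partial+\partial\psi,\qquad L=a^*a .$$
Then $4L$ is unitarily equivalent to $(-i\nabla-\mathbf A)^2-b$, where $\operatorname{curl}\mathbf A=b$. Zero is an isolated eigenvalue of $L$ [R, Prop. 2.1]. Its eigenspace is the Fock space $\mathcal F$ of entire functions in $\mathcal H$, and
$$\Big\|\sum c_kz^k\Big\|^2\asymp\sum|c_k|^2k!\,\beta^{-k}.\tag{1.1}$$
For a constant field ($\tilde\psi=0$) we have $[a,a^*]=\beta$. The spectrum then consists of the Landau levels $q\beta$, $q\ge0$, with eigenspaces $(a^*)^q\mathcal F$.

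Throughout, $\Lambda=q\beta$, and **the field is constant if $q\ge1$**. Let $P$ be the projection onto $\ker(L-\Lambda)$. For a real, bounded, compactly supported $V$, put $T_V=PVP$. Let $N_\pm(\lambda)$ be the number of eigenvalues of $\pm(L+V-\Lambda)$ in $(\lambda,\lambda_0]$, with $\lambda_0>0$ small and fixed. For compact self-adjoint $T$, let $n_\pm(\lambda;T)$ count the eigenvalues of $\pm T$ above $\lambda$. Put
$$N=N_++N_-,\qquad n=n_++n_-,\qquad \Psi(\lambda)=\frac{|\log\lambda|}{\log|\log\lambda|}.$$

### Previous results

If $V\ge0$ is bounded away from zero on some disc, then $N_+(\lambda)\sim n_+(\lambda;T_V)\sim\Psi(\lambda)$ (Raikov–Warzel [RW], Melgaard–Rozenblum [MR]). Filonov and Pushnitski [FP] found a correction involving the capacity of the support. The corresponding singularities of the spectral shift function in three dimensions were found in [FR] and, for admissible fields, in [R]. All these results require a fixed sign.

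For sign-changing $V$ the following was known.

* Luecking [L] proved that $T_V$ has infinite rank if $V\ne0$ and $q=0$. His theorem gives no rate.
* Rozenblum [Ro] proved that for radial $V$ there is no cancellation at leading order in $n(\lambda;T_V)$.
* Pushnitski and Rozenblum [PR] treated, for $q=0$, potentials in which one sign encircles the other, and potentials whose two signs occupy domains with disjoint convex hulls. In the second case they bounded $n_\pm/\Psi$ asymptotically between constants in $(0,1)$. They asked for the optimal constants, which they could find only for symmetric configurations.
* Bruneau and Miranda [BM] treated encircling configurations for the Landau–Dirac operator. They also state a qualitative splitting result for smooth perturbations of it.

The splitting of Landau levels was a motivation for the finite rank problem [RS]. However, the usual reduction to Toeplitz operators does not deduce it from Luecking's theorem. That reduction only gives $N_\pm(\lambda)\ge n_\pm(\lambda;T_{V\mp\varepsilon|V|})-O(1)$. For $V=\sin\frac1{1-|z|}$ on $D_1$, with $q=0$ and a constant field, both right-hand sides are bounded. We know of no previous growth rate valid for general $V$, even for $T_V$.

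### New results

**Theorem 1 (splitting).** Let $V\neq0$ be real and compactly supported. There is $c>0$ such that, for all small $\lambda$:

(a) if $q=0$, the field is admissible and $V\in L^\infty$, then both $N(\lambda)$ and $n(\lambda;T_V)$ are at least $c\log\log(1/\lambda)$;

(b) if $q\ge1$ and $V\in C^\infty$, then $N(\lambda)\ge c\log\log(1/\lambda)$.

For $T_V$ this is the optimal quantitative form of Luecking's theorem, as the next result shows. Let $X^0$ and $X^\infty$ be the complete metrizable spaces of real continuous, respectively smooth, functions on $\mathbb C$ that vanish outside $D_1$.

**Theorem 2 (cancellation).** Let $q=0$.

(a) Let $\gamma(\lambda)\to\infty$ arbitrarily slowly as $\lambda\to0$. For a residual set of $V\in X^0$,
$$\liminf_{\lambda\to0}\frac{n(\lambda;T_V)}{\gamma(\lambda)\log\log(1/\lambda)}=0 .$$

(b) For a constant field and a residual set of $V\in X^\infty$,
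$$\liminf_{\lambda\to0}\frac{\log n(\lambda;T_V)}{\log\Psi(\lambda)}=0 .$$

Exact asymptotics therefore require a hypothesis. Put $v=|V|$ and $K=\operatorname{ess\,supp}v\ne\emptyset$. Let $\omega$ be the equilibrium measure of $K$, that is, harmonic measure seen from infinity. Let $\Omega$ be the open set of points near which $\operatorname{ess\,inf}v>0$. Let $O_\pm$ be the largest open set on which $\pm V\ge0$ a.e. We assume:

**(H)** $\Omega$ is non-thin at every point of $K$, and $\omega(O_+\cup O_-)=1$.

The first condition holds whenever $K=\overline\Omega$ and $\Omega$ has finitely many components [Ra, §3.8]. The second restricts the sign only near the outer boundary of $K$. Put $\omega_\pm=\omega(O_\pm)$. Since $O_+\cap O_-\cap K=\emptyset$, we have $\omega_++\omega_-=1$.

**Theorem 3 (harmonic measure law).** Under (H), for every $q$, both $N_\pm(\lambda)$ and $n_\pm(\lambda;T_V)$ equal $(\omega_\pm+o(1))\Psi(\lambda)$ as $\lambda\to0$.

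This answers the question of [PR].

Finally, let $H_0$ be the Pauli operator in $L^2(\mathbb R^3;\mathbb C^2)$ with admissible field $(0,0,b)$. Let $V$ be a bounded, compactly supported, Hermitian matrix potential. In this setting put $v=\int|V|_{11}\,dx_3$, and let $O_\pm$ be the largest open set such that $\pm V\ge0$ a.e. on $O_\pm\times\mathbb R$. Define $K,\Omega,\omega_\pm$ as before. Let $\xi$ be the spectral shift function of $(H_0+V,H_0)$, with the representative (7.1) below.

**Theorem 4 (Levinson formula).** Under (H), as $E\downarrow0$,
$$\xi(-E)=-(\omega_-+o(1))\Psi(\sqrt E),\qquad \xi(E)=\tfrac12(\omega_+-\omega_-+o(1))\Psi(\sqrt E).$$
In particular, if $\omega_->0$, then
$$\lim_{E\downarrow0}\frac{\xi(E)}{\xi(-E)}=1-\frac1{2\omega_-}.$$

The value $1/2$ found in [R] is the case $\omega_-=1$.

Two questions remain open here. Theorem 2 concerns $T_V$, and we do not prove that Theorem 1 is optimal for $L+V$. We also do not know whether smoothness can be dropped in Theorem 1(b).

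### Method

If there are too few eigenvalues, a dimension count produces a solution with prescribed exponential behaviour, in the manner of the Baker–Akhiezer functions of [SW]. We use holomorphic phases with many critical points, an idea from the Calderón problem [Bu, IUY]. At these points the amplitude is forced to vanish more often than its degree allows. The treatment of rough potentials is inspired by the smoothing argument of [AR]. Higher levels use the classical chain of Laplace transformations (see [NV]).

We write $\mathcal Cg=\frac1{\pi z}*g$ and $\bar{\mathcal C}g=\frac1{\pi\bar z}*g$. These invert $\bar\partial$ and $\partial$, respectively.

## 2. The effective operator and test solutions

Put $Q=1-P$ and $G=(L-\Lambda)^{-1}Q$. Since $V$ is $L$-compact, zero is not in the essential spectrum of $Q(L-\Lambda+V)Q$ on $\operatorname{Ran}Q$. Let $\Pi$ be the finite rank projection onto its kernel. Then $\hat L=Q(L-\Lambda+V)Q+\Pi$ is invertible on $\operatorname{Ran}Q$. Define
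$$S(t)=PVP-PVQ(\hat L-t)^{-1}QVP,\qquad S=S(0).$$

**Lemma 5.** $n_\pm(C\lambda;S)-C\le N_\pm(\lambda)\le n_\pm(\lambda;S)+C$.

*Proof.* Decreasing $\lambda_0$, or adding $\Pi$ to $L+V$, changes $N_\pm$ by $O(1)$. For $|t|\le\lambda_0$, the Schur complement formula gives
$$\dim\ker(L-\Lambda+V+\Pi-t)=\dim\ker(S(t)-t).$$
The operator $S(t)$ is compact and $-C\le S'(t)\le0$. If $s_k(t)$ is its $k$-th positive eigenvalue (zero if there is none), then $s_k(t)-t$ is continuous and strictly decreasing. The total number of zeros of these functions in $(\lambda,\lambda_0]$ is therefore $n_+(\lambda;S(\lambda))-n_+(\lambda_0;S(\lambda_0))$. Now use $S-C\lambda\le S(\lambda)\le S$. The negative side is symmetric. ∎

For the rest of Sections 2–4 assume the hypotheses of Theorem 1, and dilate so that $\operatorname{supp}V\subset D_1$. We treat $S$ and $T_V$ together, using an index $\kappa$. For $f\in\operatorname{Ran}P$ put
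$$\kappa=1:\quad S_\kappa=S,\quad u=f-\hat L^{-1}QVf;\qquad\qquad \kappa=0:\quad S_\kappa=T_V,\quad u=f.$$
The value $\kappa=0$ is used only when $q=0$. Put $w=-a^{q+1}GVu$. If $\Pi Vf=0$, then
$$u=f-\kappa GVu,\quad PVu=S_\kappa f,\quad a^{q+1}u=\kappa w,\quad a^*w=a^q(S_\kappa f-Vu).\tag{2.1}$$
The last identity uses $La^q=a^q(L-\Lambda)$. We have $w\in\mathcal H$. By elliptic regularity $u,w\in W^{1,4}_{\rm loc}$, and both are smooth if $q\ge1$.

Let $Z\ge M$ be large integers and $\nu=Z^2$. Call a function *negligible* on a set if it is bounded there by $Ce^{-c\nu}$, with $C,c>0$ independent of $M$, $Z$ and the phase $\phi$ below. If $q\ge1$, we require the same of each derivative. The sign $\approx$ means equality up to a negligible function. Multiplication by $e^{CZ}$ preserves negligibility.

We shall derive a contradiction from the assumption
$$n(e^{-\nu^3};S_\kappa)+\operatorname{rank}\Pi<M.\tag{2.2}$$

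**Lemma 6.** Assume (2.2). Let $\phi(z)$ be a polynomial of degree at most $M+1$ with $|\phi|\le Z$ on $D_{10}$. There is $f$ with $\Pi Vf=0$ such that $U=e^{-\phi}u$ and $Y=e^{-\phi}w$ satisfy:

1. $\|U\|_{L^2(D_2)}=1$;
2. $S_\kappa f\approx0$ on $D_9$, and $Y\approx0$ for $2\le|z|\le9$;
3. $\bar\partial^qU\approx h$ for $3\le|z|\le7$, where $h=\sum_{k=-\infty}^{M-1}h_kz^k$ is holomorphic for $|z|>2$.

*Proof.* Put $\mathcal E=\sum_{k\le\nu}\phi^k/k!$. On $D_{10}$,
$$|\mathcal Ee^{-\phi}-1|\le e^{2Z}(e/Z)^\nu\le100^{-\nu}.$$
Take $f=(a^*)^q(\mathcal Ep)$, where $p$ is a polynomial of degree at most $\nu$. By (2.2), at most $M-1$ linear conditions on $p$ ensure that $\Pi Vf=0$ and $\|S_\kappa f\|\le e^{-\nu^3}\|f\|$. This leaves a space of dimension at least $\nu+2-M$.

For $p$ in this space put $\mu=\|u\|_{L^2(D_2)}$. Interior elliptic estimates give $|GVu|\le C\mu$ on $D_{10}$. If $q\ge1$, they also bound each derivative of $Vu$ and $GVu$ there by $C\mu$, because $(L-\Lambda+V)u=PVu$. Thus $\|f\|_{L^2(D_2)}\le C\mu$.

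Since $(L-\Lambda)f=0$ and $a^qf=q!\beta^q\mathcal Ep$, we get $|\mathcal Ep|\le C\mu$ on $D_1$. In particular $\mu\ne0$ if $p\ne0$, and for the estimates we may take $\mu=1$. As $\deg(\mathcal Ep)\le\nu^2$, (1.1) gives $\|f\|\le e^{C\nu^2\log\nu}$. Hence
$$\|S_\kappa f\|\le e^{-\nu^3/2}.$$
Since $S_\kappa f\in\ker(L-\Lambda)$, it is negligible on $D_9$.

By (2.1) and Liouville's theorem,
$$e^{-\psi}w=\bar{\mathcal C}\big(e^{-\psi}a^q(Vu)\big)-\bar{\mathcal C}\big(e^{-\psi}a^qS_\kappa f\big).$$
The second term is negligible, because $|F(z)|\le C\|F\|e^{\beta|z|^2/2}$ for $F\in\mathcal F$. For $|z|>1$ the first term equals $\pi^{-1}\sum_{k\ge0}m_k\bar z^{-k-1}$, where
$$m_k=\langle a^q(Vu),z^k\rangle=\langle S_\kappa f,(a^*)^qz^k\rangle .$$
The first expression gives $|m_k|\le C$ for all $k$. The second gives $|m_k|\le e^{-\nu}$ for $k\le\nu$. This proves assertion 2.

On the annulus $\mathcal A=\{2<|z|<9\}$, the function $H=\bar\partial^qU-\kappa\,\mathcal C(1_{\mathcal A}Y)$ is holomorphic. Also $H\approx\bar\partial^qU$ for $3\le|z|\le7$. Its Laurent coefficients $h_k$ are linear in $p$. Impose the $\nu+1-M$ further conditions $h_M=\dots=h_\nu=0$. Some $p\neq0$ survives.

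We have $|p|\le Ce^Z$ on $D_1$, hence $|p|\le Ce^Z10^\nu$ on $D_{10}$. It follows that $|H-q!\beta^qp|\le Ce^Z$ on $\mathcal A$. Therefore $|h_k|\le Ce^Z8^{-k}$ for $k>\nu$, and this tail is negligible for $|z|\le7$. This proves assertion 3. The normalization in assertion 1 multiplies all errors by at most $e^Z$. ∎

**Choice of parameters.** Let $B\ge10$ be a constant to be fixed, and put
$$t=e^{BM},\qquad Z=\lceil t^2\rceil .$$
Given $z_1,\dots,z_M\in D_2$, put $\Theta=\prod(z-z_j)$ and $\Phi=\int_0^z\Theta$. Lemma 6 applies to $\phi=\tau\Phi$ whenever $|\tau|\le t$. Write
$$\rho=e^{\phi-\bar\phi-\psi},\qquad \mathcal D=\partial+\phi'-\partial\psi=\rho^{-1}\circ\partial\circ\rho .$$
Note that $|\rho|\asymp1$ on $D_{10}$, uniformly in $\phi$.

The notation $x\lesssim y$ means $x\le e^{CM}y$, with $C$ **independent of $M$ and $B$**. Negligible terms are $\lesssim t^{-k}$ for every fixed $k$.

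We will show that, for one sufficiently large $B$, (2.2) is impossible for all large $M$. Then
$$n\big(\exp(-e^{13BM});S_\kappa\big)\ge M-\operatorname{rank}\Pi,$$
and Theorem 1 follows from Lemma 5.

## 3. The lowest level: proof of Theorem 1(a)

Assume (2.2). The solutions in Lemma 6 satisfy $\bar\partial U=\kappa Y$ and $\partial(\rho Y)\approx\rho VU$. The Cauchy–Pompeiu formula on $D_5$ gives, on $D_4$,
$$U\approx g+\kappa\,\mathcal C(1_{D_2}Y),\qquad \rho Y\approx\bar{\mathcal C}(\rho VU),\qquad g=\sum_{k=0}^{M-1}h_kz^k.\tag{3.1}$$
Successively, $\|Y\|_{L^4(D_4)}\le C$, then $\|g\|_{L^2(D_2)}\le C$, and then $|U|+|Y|\lesssim1$ on $D_4$. Interior estimates give
$$\|U\|_{W^{1,4}(D_3)}+\|\rho Y\|_{W^{1,4}(D_3)}\lesssim1.\tag{3.2}$$
The same bound holds in $C^{1/2}(D_3)$. Let $u_0,w_0$ be the solution supplied by Lemma 6 for $\phi=0$.

**Step 1: this solution is not too small on most of $D_1$.** Put $\mathbf v=(u_0,\bar w_0,\epsilon)$. Here $\epsilon>0$ is a negligible constant that bounds the error in
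$$\partial w_0-w_0\,\partial\psi\approx Vu_0 .\tag{3.3}$$
Then $|\bar\partial\mathbf v|\le C|\mathbf v|$ on $D_3$, so $\bar\partial\mathbf v=\mathsf A\mathbf v$ for a matrix function with $|\mathsf A|\le C$.

On a disc $D(z,r_0)\subset D_3$ of small fixed radius, solve $X=I-\mathcal C(1_{D(z,r_0)}X\mathsf A)$ by iteration, with $|X-I|\le1/2$. Then $X\mathbf v$ is holomorphic. So on this disc $\log|\mathbf v|$ is within $\log2$ of a subharmonic function.

By (3.2), $\sigma=C_0M-\log|\mathbf v|$ is nonnegative for a suitable $C_0$. Its mean over $D(z,r_0)$ is at most $\sigma(z)+\log4$. Thus, if $\sigma(z)\le CM$, every subdisc of $D(z,r_0)$ of radius $r_0/4$ contains a point where $\sigma\le C'M$. The normalization of $u_0$ gives a starting point in $D_2$. A bounded number of such steps yields $\int_{D_1}\sigma\le CM$.

By Chebyshev's inequality, $|\mathbf v|\ge e^{-C_1M}$ on $D_1$ outside a set whose measure is as small as we wish, if $C_1$ is large.

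**Step 2: choice of the points.** We claim that there are $z_1,\dots,z_M\in\overline{D}_{3/2}$ with
$$|w_0(z_j)|\gtrsim1,\qquad|\Theta'(z_j)|\gtrsim1.\tag{3.4}$$

By the theorems of Lebesgue and Egorov, there are $c_0>0$ and a fixed compact set $F_0\subset D_1$ of positive measure with the following property: for $z\in F_0$ and all small $\ell$, the mean of $V$ over $D(z,\ell)$ has modulus at least $c_0$. Choose $C_1$ so that $F=F_0\cap\{|\mathbf v|\ge e^{-C_1M}\}$ has measure at least $|F_0|/2$. With $C_2$ large, put
$$\ell=e^{-C_2M},\qquad F'=\{z\in\overline D_{3/2}:|w_0(z)|\ge\ell^2\}.$$

Every $z\in F$ is within distance $\ell$ of $F'$. Otherwise $|u_0(z)|\ge e^{-C_1M}/2$. By (3.2), the mean of $Vu_0$ over $D(z,\ell)$ would then have modulus at least $c_0e^{-C_1M}/2-e^{CM}\ell^{1/2}$. By Stokes' formula, the mean of the left side of (3.3) would be $O(\ell)$. This is impossible for large $C_2$.

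Let $R$ be a monic polynomial of degree $M-1$ with zeros in $D_2$. The standard inequalities $\max_F|R|\ge\operatorname{cap}(F)^{M-1}$ and $\operatorname{cap}F\ge\sqrt{|F|/\pi}$ [Ra, Ch. 5] give $\max_F|R|\ge c^M$. Since $|R'|\le M4^M$ on $D_2$, we get $\max_{F'}|R|\ge c^M/2$ for large $C_2$. In particular $F'$ has at least $M$ points.

Let $z_1,\dots,z_M$ be Fekete points of $F'$. By maximality,
$$|\Theta'(z_j)|=\max_{z\in F'}\prod_{k\ne j}|z-z_k|.$$
This proves (3.4).

**Step 3: choice of the phase.** We claim that for some $|\tau|\le t$ and $\phi=\tau\Phi$, the function $\Sigma=\bar{\mathcal C}(\rho V)$ satisfies
$$|\Sigma|\lesssim t^{-1/9}\quad\text{on }D_3.\tag{3.5}$$

In the integral defining $\Sigma(z)$, remove the discs of radius $\delta$ about $z,z_1,\dots,z_M$. This changes the integral by $O(M\delta)$. What remains has the form $\int e^{2i\operatorname{Im}(\tau\Phi)}\Gamma_z$, where $\Gamma_z$ is independent of $\tau$, supported in $D_1$, and bounded by $C/\delta$. On its support $|\Theta|\gtrsim\delta$. Indeed, if $z_j$ is the zero nearest to $\zeta$, then $|\zeta-z_k|\ge|z_j-z_k|/2$ for all $k$, and (3.4) applies.

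The map $\Phi$ is at most $(M+1)$-to-one and has Jacobian $|\Theta|^2$. Changing variables and using Plancherel's theorem,
$$\int_{\mathbb C}\Big|\int e^{2i\operatorname{Im}(\tau\Phi)}\Gamma_z\Big|^2d^2\tau\le C(M+1)\int\frac{|\Gamma_z|^2}{|\Theta|^2}\lesssim\delta^{-4}.$$
So the mean of $\|\Sigma\|^2_{L^2(D_4)}$ over $|\tau|\le t$ is $\lesssim\delta^2+\delta^{-4}t^{-2}$. Taking $\delta=t^{-1/3}$ gives a $\tau$ with $\|\Sigma\|_{L^2(D_4)}\lesssim t^{-1/3}$. Since $\|\Sigma\|_{C^{1/2}(D_4)}\le C$, we have $\sup_{D_3}|\Sigma|^3\le C\|\Sigma\|_{L^2(D_4)}$. This proves (3.5).

Take the solution from Lemma 6 for this phase. Fix $\chi\in C_c^\infty(D_3)$, real and equal to $1$ on $D_2$. By (3.1),
$$\rho Y\approx\bar{\mathcal C}(\chi U\,\partial\Sigma)=\chi U\Sigma-\bar{\mathcal C}\big(\Sigma\,\partial(\chi U)\big).$$
Using (3.2), (3.5) and then (3.1) again, we obtain
$$|Y|+|U-g|\lesssim t^{-1/9}\quad\text{on }D_3.\tag{3.6}$$

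**Step 4: the amplitude is small at every critical point.** Put $s=\chi e^{-\psi}w$ and $s_0=\chi e^{-\psi}w_0$. On $D_3$ we have $\partial s\approx e^{-\psi}Vu$ and $\bar\partial u\approx\kappa e^\psi s$, and likewise for $u_0,s_0$. Since $V$ is real,
$$\partial(s\bar u_0)\approx e^{-\psi}Vu\bar u_0+\kappa e^\psi s\bar s_0\approx\bar\partial(u\bar s_0).\tag{3.7}$$

Because $\phi'(z_j)=0$, the function $e^{-\phi}/(z-z_j)^2$ has no residue. It therefore has a primitive equal to $-e^{-\phi(z_j)}/(z-z_j)$ plus an entire function that is $O(e^Z)$ on $D_3$. Multiply (3.7) by this primitive and integrate by parts:
$$\pi\,U(z_j)\,\overline{s_0(z_j)}\approx-\,\mathrm{p.v.}\!\int\frac{\chi e^{-\psi}Y\bar u_0}{(z-z_j)^2}.$$
The numerator has supremum $\lesssim t^{-1/9}$ by (3.6), and $C^{1/2}$ norm $\lesssim t$ by (3.2). Splitting the integral at $|z-z_j|=t^{-4}$ shows that it is $\lesssim t^{-1/9}\log t+t^{-1}\lesssim t^{-1/10}$.

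By (3.4) and (3.6), $|g(z_j)|\lesssim t^{-1/10}$ for every $j$. Since $\deg g<M$, Lagrange interpolation and (3.4) give $|g|\lesssim t^{-1/10}$ on $D_2$. Hence
$$1=\|U\|_{L^2(D_2)}\le e^{CM}e^{-BM/10},$$
which is false for large $B$. ∎

## 4. Higher levels: proof of Theorem 1(b)

**Step 1: the Laplace chain does not terminate.** Put $\alpha_0=-\beta\bar z$ and $c_0=V-q\beta$. Wherever $c_0,\dots,c_j$ are nonzero, define
$$\alpha_{j+1}=\alpha_j+\frac{\partial c_j}{c_j},\qquad c_{j+1}=c_j-\bar\partial\alpha_{j+1}=c_j+\beta-\partial\bar\partial\log|c_0\cdots c_j|.\tag{4.1}$$
Outside $\operatorname{supp}V$ this gives $c_j=(j-q)\beta$ for $j\le q$. We claim that $c_0,\dots,c_q$ are all nonzero on some closed disc $\mathcal B=\overline D(z_0,3r)\subset D_1$.

Let $z_*$ be a boundary point of $\operatorname{supp}V$. By induction and continuity, $c_j(z_*)=(j-q)\beta$. So $c_0,\dots,c_{q-1}$ are negative on a small disc about $z_*$. Suppose $c_q\equiv0$ on that disc. For $j<q$ put $\sigma_j=\log\big(c_j/((j-q)\beta)\big)$, and let $\sigma=(\sigma_0,\dots,\sigma_{q-1})$. By (4.1),
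$$\partial\bar\partial(\sigma_0+\dots+\sigma_j)=c_j+\beta-c_{j+1}=O(|\sigma|),\qquad 0\le j<q .$$
Thus $|\Delta\sigma|\le C|\sigma|$, and $\sigma$ vanishes on a nonempty open subset of the disc. Carleman's unique continuation theorem, which applies to such vector inequalities, gives $\sigma\equiv0$. Then $V=0$ near $z_*$, a contradiction. The claim follows.

Assume (2.2), and apply Lemma 6 with $\Theta=(z-z_0)^M-r^M$ and $\phi=t\Phi$. Since $(L-\Lambda+V)u=Sf$,
$$\mathcal D\bar\partial U\approx c_0U\ \text{ on }D_9,\qquad \mathcal D=\partial+t\Theta-\beta\bar z,\qquad \bar\partial\mathcal D=\mathcal D\bar\partial-\beta.\tag{4.2}$$
Put $m=\|h\|_{L^2(|z|=4)}+t^{-q-1}$. Write $F=\mathcal O(\epsilon)$ if $\|F\|_{C^k}\lesssim\epsilon$ for each fixed $k$. Negligible errors are then $\mathcal O(mt^{-k})$ for every fixed $k$.

We will use the following division estimate for smooth $y$, on any of the discs $\mathcal B,\overline D_6,\overline D_7$:
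$$\|y\|_{C^k}\lesssim\|\Theta y\|_{C^{k+1}}.\tag{4.3}$$
At distance at least $r/M$ from the zeros it holds because $1/\Theta=\mathcal O(1)$. Near a zero $z_j$ we have $(z-z_j)/\Theta=\mathcal O(1)$, so it suffices to divide by $z-z_j$. The Taylor polynomial of degree $k$ of $(z-z_j)y$ at $z_j$ is divisible by $z-z_j$. The remainder, divided by $z-z_j$, has $C^k$ norm at most $C\|(z-z_j)y\|_{C^{k+1}}$. This proves (4.3).

**Step 2: $U=\mathcal O(t^qm)$ on $D_6$.** For $3\le|z|\le7$ we have $V=0$, and differentiating (4.2) gives
$$\mathcal D\bar\partial^{j+1}U\approx(j-q)\beta\,\bar\partial^jU,\qquad\text{hence}\quad U\approx\gamma_q\mathcal D^qh,\quad\gamma_q=\frac1{(-\beta)^qq!}.\tag{4.4}$$
The Laurent series of $h$ stops at degree $M-1$. So $h=\mathcal O(m)$ and $U=\mathcal O(t^qm)$ for $5\le|z|\le7$.

Let $y=\chi U$, where $\chi\in C_c^\infty(D_7)$ equals $1$ on $D_6$. Then
$$\mathcal D\bar\partial y=c_0y+F,\qquad F=\mathcal O(t^{q+1}m).$$
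Since $\mathcal D=\rho^{-1}\circ\partial\circ\rho$, Poincaré's inequality gives $\|\zeta\|_{L^2}\le C\|\mathcal D\zeta\|_{L^2}$ for $\zeta\in C_c^\infty(D_7)$, uniformly in $\phi$. Apply it to $\zeta=\bar\partial^{k+1}y$, for which $\mathcal D\zeta=\bar\partial^k(c_0y+F)+k\beta\bar\partial^ky$. We get
$$\|y\|_{H^{k+1}}\le C\|\bar\partial^{k+1}y\|_{L^2}\le C\big(\|y\|_{H^k}+\|F\|_{H^k}\big).$$
By induction and Sobolev embedding, $y=\mathcal O(\|y\|_{L^2}+t^{q+1}m)$. Now apply (4.3) to
$$t\Theta\,\bar\partial y=c_0y+F-(\partial-\beta\bar z)\bar\partial y .$$
This gives $\bar\partial y=\mathcal O(t^{-1}\|y\|_{L^2}+t^qm)$. As $y$ has compact support, $y$ obeys the same bound. For large $B$ the term $t^{-1}\|y\|_{L^2}$ can be absorbed, which proves the assertion.

**Step 3: a holomorphic amplitude.** For $3\le|z|\le6$, divide the first relation in (4.4) by $t\Theta$. Inductively, $\bar\partial^jU=\mathcal O(t^{q-j}m)$ there. Thus $h=\mathcal O(m)$ on this annulus too, and (4.4) yields
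$$U=\gamma_q(t\Theta)^qh+\mathcal O(t^{q-1}m)\quad\text{near }|z|=4.\tag{4.5}$$
By (4.2) and (4.3), $\bar\partial U=\mathcal O(t^{q-1}m)$ on $D_6$. So $g=U-\mathcal C(1_{D_6}\bar\partial U)$ is holomorphic in $D_6$, and
$$g=U+\mathcal O(t^{q-1}m)\quad\text{on }D_5.\tag{4.6}$$

**Step 4: too many zeros.** On $\mathcal B$ put
$$y_0=U,\qquad y_{j+1}=c_j^{-1}\bar\partial y_j\quad(0\le j\le q),\qquad \mathcal D_j=\partial+t\Theta+\alpha_j .$$
For $0\le j\le q$ we have
$$\mathcal D_j\bar\partial y_j\approx c_jy_j,\qquad \mathcal D_{j+1}y_{j+1}\approx y_j .$$
Indeed, the first relation for $j=0$ is (4.2). The first implies the second by the definition of $\alpha_{j+1}$. Applying $\bar\partial$ to the second gives the first for $j+1$, by (4.1).

The first relation and (4.3) give $y_j=\mathcal O(t^{q-j}m)$ for $j\le q+1$. The second then gives
$$U\approx\mathcal D_1\cdots\mathcal D_{q+1}y_{q+1}=(t\Theta)^{q+1}y_{q+1}+\mathcal O(t^{q-1}m).$$
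By (4.6), $|g^{(l)}(z_j)|\lesssim t^{q-1}m$ for all $j$ and all $l\le q$. So the sum of the principal parts of $g/\Theta^{q+1}$ is $\lesssim t^{q-1}m$ on $|z|=4$. This sum is the negative-frequency part of $g/\Theta^{q+1}$ on that circle.

On the same circle, (4.5) and (4.6) give
$$g/\Theta^{q+1}=\gamma_qt^q\,h/\Theta+\mathcal O(t^{q-1}m).$$
Since $\deg\Theta=M$, the function $h/\Theta$ has only negative frequencies. Therefore $\|h\|_{L^2(|z|=4)}\lesssim m/t$. For large $B$ this forces $m\le2t^{-q-1}$. Step 2 then gives $1=\|U\|_{L^2(D_2)}\lesssim t^{-1}$, a contradiction for large $B$. ∎

## 5. Cancellation: proof of Theorem 2

Write $W=Ve^{-\psi}$, so that $\langle T_Vf,g\rangle=\int Wf\bar g$. Fix a Gevrey cutoff $0\le\chi_0\le1$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$, with $|\chi_0^{(j)}|\le(Cj^2)^j$ for $j\ge1$. For $0<\delta<1$ and an integer $M$ put
$$r=e^{-2\delta},\quad\theta=2\operatorname{Re}(z/r)^M,\quad\chi=\chi_0(\delta^{-1}\log|z|),\quad\nu=\lfloor e^{\delta M/4}\rfloor .$$

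**Lemma 7.** Let $p$ be a real polynomial in $z,\bar z$ of degree $d$, and let $W=\chi p\cos\theta$. Suppose that $\nu\ge M\ge1/\delta$ and that $M$ is large, depending on $p$ and the field. Then $T_V$ is within $e^{-\nu}$ of an operator of rank at most $2(d+1)M$.

*Proof.* For $0\le j,k\le\nu$ put
$$I_{jk}=\int\chi e^{i\theta}z^j\bar z^k,\qquad \epsilon_{jk}=\int(\partial\chi)e^{i\theta}z^j\bar z^k.$$
Integrate by parts $\nu$ times in $\epsilon_{jk}$, using $\partial e^{i\theta}=iMr^{-M}z^{M-1}e^{i\theta}$. This gives
$$|\epsilon_{jk}|\le r^{M\nu}\int|z|^{j+k-1-M\nu}\Big|\prod_{l=1}^\nu(j-lM+z\partial)\,(z\partial\chi)\Big|.$$
On the support of the integrand, $e^{-\delta}\le|z|\le1$ and $(r/|z|)^M\le\nu^{-4}$. Also $|j-lM|\le\nu^2$, and $|(z\partial)^l\chi|\le(C\nu^3)^l$ for $l\le\nu+1$. Hence
$$|\epsilon_{jk}|\le C\nu^{-4\nu}(C\nu^3)^{\nu+1}\le e^{-3\nu}.$$

Integrating $\partial(\chi e^{i\theta}z^j\bar z^k)$ over the plane gives, for $j+M-1\le\nu$,
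$$iMr^{-M}I_{j+M-1,k}+jI_{j-1,k}=-\epsilon_{jk}.$$
Define $I'$ by $I'_{jk}=I_{jk}$ for $j\le M-2$, and by the same recursion with right side zero. Then $\operatorname{rank}I'<M$. Since $(\nu+1)r^M/M\le1$, induction gives $|I_{jk}-I'_{jk}|\le e^{-3\nu}$. The same argument applies to $e^{-i\theta}$.

Write $p=\sum_{l\le d}z^lp_l(\bar z)$. It follows that the matrix $\big(\int Wz^j\bar z^k\big)_{j,k\le\nu-d}$ is entrywise within $C_pe^{-3\nu}$ of a matrix of rank at most $2(d+1)M$. Finally, for $f=\sum c_kz^k\in\mathcal F$, (1.1) gives $\sum|c_k|\le C\|f\|$ and $\sum_{k>\nu-d}|c_k|\le e^{-3\nu}\|f\|$. The lemma follows. ∎

Since $\|T_V\|\le\|V\|_\infty$, the bound
$$n(2e^{-\nu};T_V)\le2(d+1)M\tag{5.1}$$
holds on a whole neighbourhood of this potential. It remains to show that such potentials are dense.

*(a)* Let $W_0\in X^0$ and $\varepsilon>0$. Choose $p$ with $|p-W_0|\le\varepsilon$ on $\overline D_1$. Then fix $\delta$ so that $|p|\le2\varepsilon$ for $e^{-3\delta}\le|z|\le1$. For $|z|\le e^{-3\delta}$ we have $\chi=1$ and $|\theta|\le2e^{-\delta M}$. So $\|W-W_0\|_\infty\le5\varepsilon$ for large $M$.

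At $\lambda=2e^{-\nu}$ we have $\log\log(1/\lambda)\sim\delta M/4$. By (5.1), for each $k$ the set of $V$ for which the quotient in (a) is below $1/k$ at some $\lambda<1/k$ has dense interior. Baire's theorem gives (a).

*(b)* Let $W_0\in X^\infty$, and fix integers $k\ge l\ge1$ and $m>(8k+2)l$. The function $W_0/(1-|z|^2)^m$ is smooth on $\overline D_1$. So we can approximate $W_0$ in $C^l(\overline D_1)$ by a real polynomial $p$ divisible by $(1-|z|^2)^m$. Take $\delta=4k\log M/M$, so that $\nu=M^k$.

* For $|z|\le e^{-3\delta}$, the derivatives of $\theta$ of order at most $l$ are $O(M^{l-4k})$.
* For $e^{-3\delta}\le|z|\le1$, those of $\chi\cos\theta$ are $O(M^{(8k+1)l})$, and those of $p$ are $O(\delta^{m-l})$.

Hence $W\to p$ in $C^l(\overline D_1)$ as $M\to\infty$. By (5.1), the quotient in (b) at $\lambda=2e^{-\nu}$ is at most $1/k+o(1)$. As $k$ is arbitrary, Baire's theorem gives (b). ∎

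## 6. Harmonic measure: proof of Theorem 3

Identify $F\in\mathcal F$ with $(q!\beta^q)^{-1/2}(a^*)^qF\in\operatorname{Ran}P$, and put $A=|V|^{1/2}P$. In the setting of Theorem 4, take $q=0$ and put instead
$$AF=|V|^{1/2}\binom{e^{-\psi/2}F}{0}\in L^2(\mathbb R^3;\mathbb C^2).$$
In both cases $\|AF\|^2$ is a constant multiple of $\int v\,|(a^*)^qF|^2e^{-\psi}$. Let $J=\operatorname{sign}V$, with $\operatorname{sign}0=1$. Let $\mathcal P_n$ be the space of polynomials of degree less than $n$.

By interior estimates, $\|AF\|$ controls $|F|$ locally uniformly in $\Omega$. Together with (1.1), this gives
$$\begin{aligned}\|AF\|^2&\ge n^{-n}e^{-Cn}\|F\|^2&&(F\in\mathcal P_n),\\ \|AF\|^2&\le n^{-n}e^{Cn}\|F\|^2&&(F=O(z^n)\text{ at }0).\end{aligned}\tag{6.1}$$

For $q=0$, the next lemma is close to the Szegő theorem for Bernstein–Markov measures (see Finski [Fi]). We give a direct proof for all $q$.

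**Lemma 8.** Assume (H). For $\varepsilon>0$ and large $n$, there are subspaces $\mathcal L_\pm\subset\mathcal P_n$ with $\dim\mathcal L_\pm\ge(\omega_\pm-3\varepsilon)n$ on which $\pm\langle JAF,AF\rangle\ge\frac12\|AF\|^2$.

*Proof.* Suppose a sequence $F_n\in\mathcal P_n$ is locally bounded in $\Omega$. By the Bernstein–Walsh inequality for a disc, the functions $n^{-1}\log|F_n|$ are locally uniformly bounded above in $\mathbb C$. The upper regularization of their $\limsup$ is subharmonic or identically $-\infty$. It is nonpositive on $\Omega$, and hence on $K$ by non-thinness. By Hartogs' lemma, for each $\eta>0$ we have $|F_n|\le e^{\eta n}$ on a fixed neighbourhood of $K$ for large $n$. With Cauchy's estimates, this shows that uniformly in $F\in\mathcal P_n$,
$$\max_{j\le q}\max_K|F^{(j)}|\le e^{o(n)}\min\Big(\|AF\|,\ \max_K|F|\Big).\tag{6.2}$$

We construct $\mathcal L_+$; the other sign is symmetric. We may assume that $\omega_+>\varepsilon$ and that $K'=K\setminus O_+$ is nonempty. Let $\hat K'$ and $\hat K$ be the polynomial hulls. A point of $O_+\cap\hat K'$ lies in a bounded component of $\mathbb C\setminus K'$, hence in the interior of $\hat K$. Since $\omega$ is carried by $\partial\hat K$, we get $\omega(O_+\setminus\hat K')=\omega_+$.

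Choose a compact subset of $O_+\setminus\hat K'$ of $\omega$-measure greater than $\omega_+-\varepsilon$. Hilbert's lemniscate theorem [Ra, §5.5] gives a polynomial $R$ with $|R|>e$ on this subset and $|R|\le1$ on $K'$.

Put $m=\lfloor(1-\varepsilon)n\rfloor$ and $k=\lfloor\varepsilon n/\deg R\rfloor$. Take $m$ Fekete points $\zeta_j$ of $K$. Their Lagrange polynomials satisfy $|\ell_j|\le1$ on $K$, and their normalized counting measures converge weakly to $\omega$ [ST, Ch. III]. So for large $n$, at least $(\omega_+-\varepsilon)m$ of the points satisfy $|R(\zeta_j)|>e$. Let $\mathcal L_+$ be the span of the corresponding polynomials $R^k\ell_j$.

Let $F=R^k\sum c_j\ell_j\in\mathcal L_+$, with $\max|c_j|=1$. Then $\max_K|F|\ge e^k$, so $\|AF\|\ge e^{k-o(n)}$ by (6.2). Applying (6.2) to $\sum c_j\ell_j$ gives $|(a^*)^qF|\le e^{o(n)}$ on $K'$. For large $n$, therefore, $K'$ contributes at most a quarter of $\|AF\|^2$. Over the rest of $K$ we have $V\ge0$, and the lemma follows. ∎

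**Proposition 9.** Assume (H). Let $X_0$ be self-adjoint with $X_0-J$ compact. Uniformly in self-adjoint $X$ with $\|X-X_0\|\le1/8$,
$$n_\pm(\lambda;A^*XA)=(\omega_\pm+o(1))\Psi(\lambda).$$

*Proof.* Approximate $X_0-J$ within $1/8$ by a finite rank operator. After a fixed number of linear conditions are imposed on $\mathcal L_\pm$, we have $\pm\langle XAF,AF\rangle\ge\frac14\|AF\|^2$ there. By (6.1) and the min-max principle,
$$n_\pm(n^{-n}e^{-Cn};A^*XA)\ge(\omega_\pm-3\varepsilon)n-O(1).$$

For the upper bound we argue as in [PR]. Let $F=F_1+F_2$, with $F_1\in\mathcal L_\mp$ and $F_2=O(z^n)$ at $0$. Then
$$\pm\langle XAF,AF\rangle\le-\tfrac14\|AF_1\|^2+C\|AF_1\|\|AF_2\|+C\|AF_2\|^2\le C'\|AF_2\|^2 .$$
By (1.1) and (6.1), this is at most $n^{-n}e^{Cn}\|F\|^2$. Such $F$ form a subspace of codimension $n-\dim\mathcal L_\mp$. Since $\omega_++\omega_-=1$,
$$n_\pm(n^{-n}e^{Cn};A^*XA)\le(\omega_\pm+3\varepsilon)n+O(1).$$
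Take $n=\lfloor(1-\varepsilon)\Psi(\lambda)\rfloor$ in the lower bound and $n=\lfloor(1+\varepsilon)\Psi(\lambda)\rfloor$ in the upper bound. Then let $\varepsilon\to0$. ∎

Now $T_V=A^*JA$. Also $S=A^*XA$, where
$$X-J=-J|V|^{1/2}Q\hat L^{-1}Q|V|^{1/2}J$$
is compact. Theorem 3 follows from Proposition 9 and Lemma 5. ∎

## 7. The spectral shift function: proof of Theorem 4

For self-adjoint $Y$ with $Y-J$ compact, let $\iota(Y)$ be the index of the pair of projections $\big(1_{(-\infty,0)}(Y),1_{(-\infty,0)}(J)\big)$. Put $\mathcal T(E)=|V|^{1/2}(H_0-E-i0)^{-1}|V|^{1/2}$.

The operator $|V|^{1/2}(H_0+1)^{-1/2}$ is compact, and $|V|^{1/2}(H_0+1)^{-1}$ is Hilbert–Schmidt. So the formula of Gesztesy–Makarov and Pushnitski [GM, P1] applies: for almost every $E$,
$$\xi(E)=\int_{\mathbb R}\iota\big(J+\operatorname{Re}\mathcal T(E)+t\operatorname{Im}\mathcal T(E)\big)\frac{dt}{\pi(1+t^2)}.\tag{7.1}$$
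We take the right side as the representative of $\xi$ for small $E\ne0$.

We use the following standard properties of the index [P2].

* It is nonincreasing in $Y$, and constant along norm-continuous paths of invertible operators.
* It changes by at most $k$ under a perturbation of rank $k$. Consequently $|\iota(Y)|\le n(1/2;Y-J)$.
* If $s>0$ and both $Y$ and $Y\pm sAA^*$ are invertible, then
$$\iota(Y\pm sAA^*)=\iota(Y)\mp n_\mp(1/s;A^*Y^{-1}A).\tag{7.2}$$

By [R, §4.2], for small $E\ne0$ the operator $\mathcal T(E)$ is a sum of two terms. One is compact, self-adjoint and norm continuous through $E=0$. The other is
$$|V|^{1/2}\big((P\otimes r_E)\oplus0\big)|V|^{1/2},$$
where $P$ is transported to $L^2(\mathbb R^2)$ and $r_E$ has kernel $\frac{i}{2\sqrt E}e^{i\sqrt E|x_3-x_3'|}$. Here $\sqrt E=i\sqrt{|E|}$ for $E<0$. After $i/(2\sqrt E)$ is subtracted, this kernel converges locally uniformly to $-|x_3-x_3'|/2$. Since $V$ has compact support,
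$$\mathcal T(E)=\frac i{2\sqrt E}AA^*+R(E),\qquad \|R(E)-R_0\|\to0\quad(E\to0),$$
with $R_0$ compact and self-adjoint.

Let $\Pi_0$ be the finite rank projection onto $\ker(J+R_0)$. Then $Y_0=J+R_0+\Pi_0$ is invertible, and $Y_0^{-1}-J$ is compact. For fixed $t$, put
$$Y=J+\Pi_0+\operatorname{Re}R(E)+t\operatorname{Im}R(E).$$
Then $Y\to Y_0$ in norm. The integrand in (7.1) equals $\iota(Y+sAA^*)+O(1)$, where
$$s=\frac1{2\sqrt{|E|}}\quad(E<0),\qquad s=\frac t{2\sqrt E}\quad(E>0).$$

Apply (7.2) and Proposition 9 with $X=Y^{-1}$. The discrete exceptional values of $s$ are covered by monotonicity. We find that the integrand, divided by $\Psi(\sqrt{|E|})$, tends to $-\omega_-$ if $s>0$ and to $\omega_+$ if $s<0$. For $E<0$ the integrand does not depend on $t$, so the first asymptotic formula follows.

For $E>0$ we need a dominating function. Here $\operatorname{Re}\mathcal T(E)\to R_0$, and
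$$\operatorname{Im}\mathcal T(E)=\frac1{2\sqrt E}\big(\mathsf cAA^*\mathsf c+\mathsf sAA^*\mathsf s\big),\qquad \mathsf c=\cos(\sqrt Ex_3),\quad \mathsf s=\sin(\sqrt Ex_3).$$
By (6.1), $n(\lambda;A^*A)\le C\Psi(\lambda)$ for small $\lambda$. Weyl's inequalities bound the modulus of the integrand by
$$C+2n\big(\sqrt E/(4|t|);A^*A\big)\le C\,\Psi(\sqrt E)\log(2+|t|).$$
Dominated convergence now gives $\xi(E)/\Psi(\sqrt E)\to(\omega_+-\omega_-)/2$. The Levinson formula follows from $\omega_++\omega_-=1$. ∎

## References

[AR] A. Alexandrov, G. Rozenblum, *Finite rank Toeplitz operators: some extensions of D. Luecking's theorem*, J. Funct. Anal. 256 (2009).

[BM] V. Bruneau, P. Miranda, *Spectrum of the perturbed Landau–Dirac operator*, arXiv:2409.08218.

[Bu] A. Bukhgeim, *Recovering a potential from Cauchy data in the two-dimensional case*, J. Inverse Ill-Posed Probl. 16 (2008).

[Fi] S. Finski, *Bernstein–Markov measures and Toeplitz theory*, arXiv:2506.01610.

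[FP] N. Filonov, A. Pushnitski, *Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains*, Comm. Math. Phys. 264 (2006).

[FR] C. Fernández, G. Raikov, *On the singularities of the magnetic spectral shift function at the Landau levels*, Ann. Henri Poincaré 5 (2004).

[GM] F. Gesztesy, K. Makarov, *The Ξ operator and its relation to Krein's spectral shift function*, J. Anal. Math. 81 (2000).

[IUY] O. Imanuvilov, G. Uhlmann, M. Yamamoto, *Global uniqueness from partial Cauchy data in two dimensions*, arXiv:0810.2286.

[L] D. Luecking, *Finite rank Toeplitz operators on the Bergman space*, Proc. Amer. Math. Soc. 136 (2008).

[MR] M. Melgaard, G. Rozenblum, *Eigenvalue asymptotics for weakly perturbed Dirac and Schrödinger operators with constant magnetic fields of full rank*, Comm. Partial Differential Equations 28 (2003).

[NV] S. Novikov, A. Veselov, *Exactly solvable two-dimensional Schrödinger operators and Laplace transformations*, Amer. Math. Soc. Transl. Ser. 2, 179 (1997).

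[P1] A. Pushnitski, *The spectral shift function and the invariance principle*, J. Funct. Anal. 183 (2001).

[P2] A. Pushnitski, *Operator theoretic methods for the eigenvalue counting function in spectral gaps*, Ann. Henri Poincaré 10 (2009).

[PR] A. Pushnitski, G. Rozenblum, *On the spectrum of Bargmann–Toeplitz operators with symbols of a variable sign*, arXiv:0912.4486.

[R] G. Raikov, *Low energy asymptotics of the spectral shift function for Pauli operators with nonconstant magnetic fields*, arXiv:0908.3704.

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[Ro] G. Rozenblum, *On lower eigenvalue bounds for Toeplitz operators with radial symbols in Bergman spaces*, arXiv:1012.3528.

[RS] G. Rozenblum, N. Shirokov, *Finite rank Bergman–Toeplitz and Bargmann–Toeplitz operators in many dimensions*, arXiv:0802.0192.

[RW] G. Raikov, S. Warzel, *Quasi-classical versus non-classical spectral asymptotics for magnetic Schrödinger operators with decreasing electric potentials*, Rev. Math. Phys. 14 (2002).

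[ST] E. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[SW] G. Segal, G. Wilson, *Loop groups and equations of KdV type*, Publ. Math. IHÉS 61 (1985).
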